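# The sharp cup-length estimate for Lagrangian intersections below the bubbling energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from below the number of intersection points of an arbitrary closed Lagrangian immersion with a Hamiltonian image whose Hofer energy is below the bubbling energy. This removes the rationality, zero-area and cotangent-bundle hypotheses from the theorems of Asano and Ike and raises their energy thresholds. The cup-length bound is new for embeddings as well, and it is optimal: for every product torus in $\mathbb C^n$, $n\ge3$, it gives the exact minimal number of intersection points at every energy up to the displacement energy. For embedded Lagrangians of dimension at least 3 and cup-length at least 2, the classical cup-length estimate holds for all Hofer-small deformations if and only if the areas of Maslov-zero discs form a discrete group.

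## 1. Introduction

### 1.1 Setting

Let $(X^{2n},\omega)$ be a connected symplectic manifold that has an *admissible* almost complex structure $J$. This means that $J$ is compatible with $\omega$, and its metric is complete with bounded curvature and positive injectivity radius. Examples are closed manifolds, $\mathbb C^n$, and cotangent bundles of closed manifolds.

Let $\iota:L\to X$ be a Lagrangian immersion of a closed connected manifold, with no condition on its self-intersections. Homology has coefficients in $\mathbb F_2$. The cup-length $\operatorname{cl}(L)$ is the largest number of positive-degree classes with nonzero product.

Hamiltonians are compactly supported, and $\omega(X_H,\cdot)=-dH$. Put
$$\|H\|=\int_0^1(\max H_t-\min H_t)\,dt,\qquad C(\iota,H)=\{(y_0,y_1)\in L\times L:\phi_H^1\iota(y_0)=\iota(y_1)\}.$$
The *Betti estimate* is $\#C(\iota,H)\ge\dim H_*(L)$ when the intersection is transverse. The *cup-length estimate* is $\#C(\iota,H)\ge\operatorname{cl}(L)+1$, with no transversality assumption.

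A *disc* is a smooth map $D^2\to X$ together with a continuous lift of its boundary loop to $L$. A *teardrop* is defined in the same way, except that the lift is a path with distinct endpoints. We use the following invariants, with $\inf\emptyset=\infty$.

* $\Gamma\subset\mathbb R\times\mathbb Z$ is the group of pairs (area, Maslov index) of discs. The immersion is *rational* if the areas of discs form a group $\sigma\mathbb Z$ with $\sigma\ge0$.
* $e(\iota)$ is the infimum of the positive areas of discs and teardrops.
* $\hbar(\iota,J)$ is the infimum of the areas of nonconstant $J$-holomorphic spheres and of nonconstant $J$-holomorphic half-planes with bounded image whose boundary lifts continuously to $L$. We put $\hbar(\iota)=\sup_J\hbar(\iota,J)$, over admissible $J$.

For an embedding, removal of singularities shows that $\hbar$ is the usual positive constant defined by holomorphic spheres and discs.

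### 1.2 Previous results

Chekanov [Ch] proved the Betti estimate for embeddings when $\|H\|<\hbar$. Akaho [Ak] treated exact immersions with transverse self-intersections.

Liu [Li], following Schwarz [Sc], proved the cup-length estimate for rational embeddings in closed manifolds when $\|H\|<\sigma$. Alizadeh–Atallah–Cant [AAC] and, for certain monotone Lagrangians, Gong [Go] proved versions with spectral norms. Without rationality, [AAC] gives $\operatorname{cl}(L)+1$ action values, which need not come from distinct points.

Asano and Ike [AI] consider rational immersions in cotangent bundles that have no teardrop of area zero. They prove the Betti estimate for $\|H\|<e(\iota)$. They prove the cup-length estimate for $\|H\|<\min\{e(\iota),\sigma/2\}$, where $\sigma/2$ is omitted if $\sigma=0$.

Without a bound on the energy, the cup-length estimate is now known to fail. There are Hamiltonian diffeomorphisms with too few fixed points [Ji, BK], even only one or two [N1]. The Clifford tori in $S^2\times S^2$ and $\mathbb CP^2$ can meet a Hamiltonian image in two points [N2].

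### 1.3 New results

Put $m=\max(n-2,0)$ and
$$\sigma_*(\iota)=\inf\{a>0:\ (a,\mu)\in\Gamma\text{ for some }\mu\text{ with }1-m\le\mu\le n+m\}.$$
For $n\ge2$ the range is $3-n\le\mu\le 2n-2$. This number can be positive for irrational immersions.

Let $\mathbf d=(0=d_0<d_1<\dots<d_k=n)$ be integers, and let $E>0$. Define $\nu_{\mathbf d}(E)$ to be the least number of distinct classes in $(\mathbb R\times\mathbb Z)/\Gamma$ among the pairs
$$(c_i,\ d_i-l_i),\qquad i=0,\dots,k.$$
The minimum is taken over all real $c_0<\dots<c_k$ with $c_k-c_0<E$ and all $l_i\in\{0,\dots,m\}$.

Call $\mathbf d$ a *cup sequence* if there are classes $\alpha_i\in H^{d_i-d_{i-1}}(L)$ with $\alpha_1\cdots\alpha_k\ne0$. By Poincaré duality there is one with $k=\operatorname{cl}(L)$.

**Theorem A.** *Let $\iota$ be any Lagrangian immersion as above, and let $\|H\|<E\le\hbar(\iota)$.*

1. *The Betti estimate holds.*
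2. *For every cup sequence $\mathbf d$, we have $\#C(\iota,H)\ge\nu_{\mathbf d}(E)$.*
3. *If $\|H\|<r\sigma_*(\iota)$ for an integer $r\geq1$, then $\#C(\iota,H)\ge(\operatorname{cl}(L)+1)/r$.*

*In particular, the cup-length estimate holds whenever $\|H\|<\min\{\hbar(\iota),\sigma_*(\iota)\}$.*

We always have $e(\iota)\le\min\{\hbar(\iota),\sigma_*(\iota)\}$, by Lemma 2.1. So both estimates of [AI] hold for all $\|H\|<e(\iota)$, with no further hypothesis.

This includes $T^*M$ for noncompact $M$. Replace $M$ by the double of a large compact domain. The double retracts onto that domain, so by Stokes' theorem $e(\iota)$ does not decrease.

The next theorem shows that Theorem A(2) is optimal. Let $T(a)\subset\mathbb C^n=T^*\mathbb R^n$ be the product of circles enclosing areas $a_1,\dots,a_n$. For this torus,
$$\Gamma=\Big\{\Big(\sum k_ia_i,\ 2\sum k_i\Big):k_i\in\mathbb Z\Big\}.$$

**Theorem B.** *Let $n\ge3$ and $0<E\le\min a_i$. Then*
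$$\min_{\|H\|<E}\#\big(T(a)\cap\phi^1_H T(a)\big)=\nu_{(0,1,\dots,n)}(E).$$
*Moreover, the infimum of $\|H\|$ over all $H$ violating the cup-length estimate for $T(a)$ is exactly $\sigma_*$.*

For $E>\min a_i$ the minimum is $0$, since one circle factor can be displaced.

**Example.** For the irrational torus $T(1,1,\sqrt2)$, the minimal number of intersection points with $\|H\|<E$ is as follows.

| $E$ | $(0,\,3-2\sqrt2\,]$ | $(3-2\sqrt2,\,5-3\sqrt2\,]$ | $(5-3\sqrt2,\,1]$ | $(1,\infty)$ |
|---|---|---|---|---|
| minimum | 4 | 2 | 1 | 0 |

Let $\Gamma_0=\{a:(a,0)\in\Gamma\}$, and let $N_L\ge0$ generate the group of Maslov indices of discs.

**Theorem C.** *Let $L\subset X$ be embedded, with $n\ge3$.*

1. *If $\Gamma_0$ is discrete, the cup-length estimate holds whenever $\|H\|$ is sufficiently small.*
2. *If $\Gamma_0$ is dense, there are $H$ with $\|H\|$ arbitrarily small such that $L\cap\phi_H^1L$ has at most two points. If also $1\le N_L\le n-1$, one can achieve exactly one point.*

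For instance, $T(1,\sqrt2,\sqrt3)$ meets arbitrarily Hofer-small images of itself in a single point. So the cup-length analogue of Chekanov's theorem, with $\hbar$ alone as threshold, is false.

The upper bounds come from a general fusion theorem. Bigons are defined in §4.

**Theorem D.** *Let $L,L'\subset X$ be closed embedded Lagrangians with finite intersection, and let $n\ge3$. Let $x_1,\dots,x_r$ be distinct transverse intersection points, and let $l_1,\dots,l_r\in\{0,\dots,n-2\}$. Suppose that for each $j<r$ there is a bigon from $x_j$ to $x_{j+1}$ with area $0$ and Maslov index $l_j-l_{j+1}$.*

*Then there are Hamiltonians $K$, with $\|K\|$ arbitrarily small and vanishing near the other intersection points, such that $L\cap\phi^1_KL'$ consists of those other points and exactly one more.*

**Credit and scope.** Section 2 and Theorem A(1) adapt the moduli spaces of [Ho, Ch, Oh, Sc, Li] to arbitrary immersions. Using indices to distinguish cappings goes back to Lê–Ono [LO] and Schwarz. Lemma 4.1 is due to Takens [Ta]. Adjusting areas by coiling an arc is familiar from the h-principle for curves used in [BHS]. For Hamiltonian fixed points, the idea of merging along spheres appears in [Ji], and [BK] describes it as a strategy being developed by Abouzaid and Shelukhin. Theorem C(2) is a Lagrangian counterpart of [N1].

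The main new results are Theorem A(2)–(3) and Theorems B–D. We do not prove optimality for $n=2$, and we do not treat spectral norms.

## 2. Floer's equation with immersed boundary

**Lemma 2.1.** *For every admissible $J$, $e(\iota)\le\hbar(\iota,J)$.*

*Proof.* A sphere, joined to $\iota(L)$ by a path, gives a disc of the same area.

Let $v$ be a nonconstant holomorphic half-plane of finite area. Let $\ell(R)$ be the length of the image of the semicircle of radius $R$. By Cauchy–Schwarz, $\int\ell(R)^2\,dR/R<\infty$. Hence $\ell(R_j)\to0$ for some sequence $R_j\to\infty$. After passing to a subsequence, the lifts of $v(\pm R_j)$ converge to points $y_\pm\in L$ with the same image in $X$.

Restrict $v$ to the half-disc of radius $R_j$ and extend its boundary lift by short paths to $y_\pm$. Fill the resulting short loop by a small disc. This gives discs or teardrops whose areas tend to the positive area of $v$. ∎

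Fix $H$ and $E$ as in Theorem A. Choose an admissible $J$ and numbers $E^\pm,E_0$ with
$$E^-<\int\min H_t\,dt,\qquad E^+>\int\max H_t\,dt,\qquad \Delta:=E^+-E^-<E_0<\min\{E,\hbar(\iota,J)\}.$$

Let $\mathcal P$ be the space of paths in $X$ with lifts of both endpoints to $L$, in the $C^0$ topology. We identify $(y_0,y_1)\in C(\iota,H)$ with the *chord* $x(t)=\phi_H^t\iota(y_0)$ in $\mathcal P$, and write $H(x)=\int H_t(x(t))\,dt$.

We consider maps $u:\mathbb R\times[0,1]\to X$, with continuous lifts of their boundary values to $L$, that solve
$$\partial_su+J\big(\partial_tu-\beta(s)X_{H_t}(u)\big)=0$$
and have finite energy $\mathcal E(u)=\int|\partial_su|^2$. There are four types.

* For *strips*, $\beta\equiv1$.
* For *left caps*, $\beta$ increases from $0$ to $1$ over a compact interval.
* *Right caps* are the mirror images of left caps.
* For *$R$-discs*, $\beta=\beta_R$ belongs to a smooth family of compactly supported functions with values in $[0,1]$, each first nondecreasing and then nonincreasing. We take $\beta_0=0$. For $R\ge1$, $\beta_R$ equals $1$ on $[-R,R]$ and is given outside by translates of the cap profiles.

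At an end where $\beta=0$, we add the boundary point $\pm\infty$ to the domain and require $u$ and its lift to extend over it. Near that point, derivatives are measured in a half-disc coordinate.

Write $\omega(u)=\int u^*\omega$. Stokes' theorem gives
$$
\begin{array}{ll}
\mathcal E(u)=\omega(u)+H(x_-)-H(x_+)&\text{for a strip from }x_-\text{ to }x_+,\\
\mathcal E(u)< w(u):=\omega(u)+E^+-H(x)&\text{for a left cap ending at }x,\\
\mathcal E(u)< w(u):=\omega(u)+H(x)-E^-&\text{for a right cap starting at }x,\\
\mathcal E(u)< w(u):=\omega(u)+\Delta&\text{for an }R\text{-disc.}
\end{array}\tag{1}
$$

We allow the usual $C^\infty$-small perturbations of the data, supported in a fixed compact subset of $X$. On strips they replace $(H,J)$ by $(H',J_t)$. On caps and discs they may also depend on the point of the domain. The equation for $R=0$ is not perturbed. The inequalities in (1) hold with a fixed margin, so they persist under small perturbations.

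**Lemma 2.2.** *For sufficiently small perturbations, all solutions of energy at most $E_0$ lie in a fixed compact set and have uniformly bounded first derivatives. Any sequence of such solutions with convergent data has a subsequence that converges in $C^\infty_{\rm loc}$, together with its boundary lifts.*

*Proof.* Outside a fixed compact set containing $\iota(L)$, the solutions are $J$-holomorphic. Finite energy gives slices $u(s,\cdot)$, arbitrarily far out on each infinite end, within distance $1$ of that set. The monotonicity lemma [Si] then bounds the images uniformly.

Since $\iota$ is an immersion of a compact manifold, the derivative of a boundary lift is at most a constant times $|du|$. So under a gradient bound, the lift on a half-disc of uniform radius stays in one embedded sheet of $\iota$. The usual interior and boundary elliptic estimates [MS, Appendix B] then give $C^\infty_{\rm loc}$ compactness, including the lifts.

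Suppose that the gradient bound fails along a sequence of perturbations tending to zero. Rescale using Hofer's lemma [MS, §4.6]. The rescaled maps have locally bounded gradients, so the previous paragraph applies to them. The limit is a nonconstant $J$-holomorphic plane, or a nonconstant half-plane with a boundary lift, of area at most $E_0$. A plane extends to a sphere. Both cases contradict $E_0<\hbar(\iota,J)$. ∎

By a *cycle* we mean a smooth map $Z\to L$ from a closed manifold. By Thom's theorem, every mod 2 homology class is represented by a cycle. Incidence conditions at boundary points always refer to the lift.

We use the following standard facts of Floer theory [F1, FHS, Se, Oh]; see [Ak] for boundary lifts. Suppose that all chords of the perturbed Hamiltonian are transverse. For generic small perturbations and generic cycles, in energy at most $E_0$:

* The spaces of solutions with incidence conditions are manifolds of the expected dimension.
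* They are compact up to breaking at chords. In particular, there are finitely many rigid solutions.
* Broken configurations of rigid pieces glue. They describe the ends of the one-dimensional spaces, and the rigid $R$-discs for large $R$.

These facts require that bubbling be excluded, which is Lemma 2.2. Otherwise their proofs use the boundary condition only locally along the lift, where it is an embedded Lagrangian sheet. The self-intersections of $\iota$ therefore play no further role.

**Lemma 2.3.** *Let $a\le0$, and fix cycles $Z_i$ and boundary marked points depending smoothly on $R$. For generic $R$, the mod 2 number of rigid $R$-discs of area $a$ meeting these cycles at the marked points is $0$ if $a<0$. If $a=0$, it is the intersection number of the $Z_i$, understood as $0$ unless their codimensions sum to $n$.*

*Proof.* By (1), the energy is less than $\Delta$. Varying $R$ gives a compact cobordism to $R=0$. There the solutions of nonpositive area are exactly the constants, and these are regular. ∎

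## 3. Proof of Theorem A

### 3.1 The Betti estimate

Here $H$ is transverse, and we do not perturb it on strips. Let $Z_1,\dots,Z_b$ represent a homogeneous basis of $H_*(L)$. Let $Z_1^*,\dots,Z_b^*$ represent the dual basis for the intersection pairing.

We work over the group ring $\mathbb F_2[T^{\mathbb R}]$, which is an integral domain. For a chord $x$, define:

* $\mathsf A_{ix}=\sum T^{w(u)}$, summed over rigid left caps ending at $x$ with $u(-\infty)\in Z_i$ and $w(u)\le\Delta$;
* $\mathsf B_{xj}=\sum T^{w(u)}$, summed over rigid right caps starting at $x$ with $u(+\infty)\in Z_j^*$ and $w(u)\le\Delta$.

These sums are finite. The weights $w$ are positive and add under gluing. So for $a\le0$, the coefficient of $T^{\Delta+a}$ in $(\mathsf{AB})_{ij}$ counts rigid $R$-discs of area $a$ for large $R$. By Lemma 2.3,
$$\mathsf{AB}=T^\Delta\,\mathrm{Id}+(\text{terms with exponents greater than }\Delta).$$
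Thus $\det(\mathsf{AB})\ne0$. So $\mathsf A$ has at least $b$ columns, which proves (1).

### 3.2 Localization near degenerate chords

For (2) we may assume that $C(\iota,H)$ is finite. Choose cycles $Z_i$ Poincaré dual to the classes $\alpha_i$. They have positive codimension, so we may take them to miss the starting points $y_0$ of all chords.

Choose disjoint open neighbourhoods $\mathcal U_x\subset\mathcal P$ of the chords. Take them so small that each is contractible in $\mathcal P$ and that the starting points of their paths stay a positive distance from the $Z_i$.

**Lemma 3.1.** *There is $\delta>0$ such that, for all sufficiently small perturbations, every strip of energy less than $\delta$ has all its slices in a single $\mathcal U_x$.*

*Proof.* Otherwise, after translation, there are strips whose energies and perturbations tend to zero and whose slices at $s=0$ lie outside $\bigcup\mathcal U_x$. By Lemma 2.2, a subsequence converges to an unperturbed strip of energy zero. That strip is a chord outside $\bigcup\mathcal U_x$, a contradiction. ∎

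A *capping* of a chord is a smooth map with the boundary and asymptotic conditions of a left cap. Two cappings differ by a disc, and we identify them if this disc has zero area and zero Maslov index. The *action* of a capped chord $\bar x=(x,v)$ is $\mathcal A(\bar x)=H(x)-\omega(v)$.

Take a small generic perturbation $(H',J_t)$ for which all chords are transverse. The *degree* of a capped $H'$-chord is $n$ minus the Fredholm index of the capping. Recapping by $(a,\mu)\in\Gamma$ lowers the action by $a$ and the degree by $\mu$.

Every $H'$-chord lies in some $\mathcal U_x$. So every capped $H'$-chord lies over a well-defined capped $H$-chord $\bar x$, and we call $\mathcal A(\bar x)$ its *level*. Level and action differ by at most $\varepsilon$, where $\varepsilon\to0$ with the perturbation. Assume that $4\varepsilon<\delta$ and $\Delta+2\varepsilon<E_0$. By (1) and Lemma 3.1, strips are of two kinds:

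* A *short* strip has energy less than $\delta$. Its ends lie over the same capped $H$-chord, so its energy is at most $2\varepsilon$.
* Every other strip lowers the level by at least $\delta/2$.

A strip with $u(0,0)\in Z_i$ is not short.

Let $CF$ be the graded vector space spanned by the capped $H'$-chords with level in $[E^-,E^+]$. Counting rigid solutions between these generators defines:

* $\partial:CF\to CF$, from strips modulo translation;
* $\mathsf Z_i:CF\to CF$, of degree $d_{i-1}-d_i$, from strips with $u(0,0)\in Z_i$;
* $\Phi\in CF_n$, from left caps;
* $\Psi:CF_0\to\mathbb F_2$, from right caps that complete the capping to a disc of area and Maslov index zero.

All these solutions have energy less than $E_0$. Levels never increase along strips. By the margin in (1), for small perturbations every left cap ends at level at most $E^+$. Likewise, every right cap completing a capping to area zero starts at level at least $E^-$.

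Consequently, in each broken configuration needed below, every intermediate chord is a generator of $CF$. Counting ends of one-dimensional spaces gives
$$\partial^2=0,\qquad \partial\mathsf Z_i=\mathsf Z_i\partial,\qquad\partial\Phi=0,\qquad\Psi\partial=0.$$

Apply Lemma 2.3 with $a=0$ and $k$ marked points dividing $[-R,R]\times\{0\}$ into equal parts. From left to right, impose the cycles $Z_k,\dots,Z_1$. Letting $R\to\infty$ gives
$$\Psi\,\mathsf Z_1\cdots\mathsf Z_k\,\Phi=1.\tag{2}$$

Write $\partial=\partial_0+\partial_1$, where $\partial_0$ counts short strips. The level-preserving part of $\partial^2=0$ says that $\partial_0^2=0$. The complex $(CF,\partial_0)$ is a direct sum of finite-dimensional complexes $CF(\bar x)$, one for each capped $H$-chord with action in $[E^-,E^+]$. Let $V(\bar x)$ be the homology of $CF(\bar x)$.

**Lemma 3.2.** *For sufficiently small perturbations, any two degrees in which $V(\bar x)$ is nonzero differ by at most $m$.*

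*Proof.* Recapping only shifts degrees, so there are finitely many cases to consider. Let $x=(y_0,y_1)$.

Choose a Darboux chart at $\iota(y_1)$, identified with an open subset of $T^*S^n$, as follows. The sheet of $\iota$ at $y_1$ is the zero section. The sheet of $\phi_H^1\iota$ at $y_0$ is the graph of $df$ for a function germ $f$. This is possible because any two Lagrangian subspaces have a common Lagrangian complement.

The germ $f$ has an isolated critical point $o$, and we normalize $f(o)=0$. Extend $f$ to $F:S^n\to\mathbb R$ so that $o$ is the only critical point in $F^{-1}[-\rho,\rho]$, for some $\rho>0$. The perturbed sheet is the graph of $dF'$ near $o$, for a function $F'$ that is $C^\infty$-close to $F$.

The substitution $v(s,t)=\phi^1_{H'}(\phi^t_{H'})^{-1}u(s,t)$ turns short strips near $x$ into holomorphic strips between these two sheets, for a $t$-dependent almost complex structure. Extend that structure to $T^*S^n$, standard at infinity and depending continuously on the perturbation.

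In $T^*S^n$, exactness shows that strips joining intersection points near $o$ have energy tending to zero with the perturbation. The same is true of short strips in $X$. Lemma 3.1, applied in both manifolds with small neighbourhoods, confines both families to the chart. Hence they coincide. So, up to a degree shift, $CF(\bar x)$ is the Floer complex of the zero section and the graph of $dF'$ in the action window $(-\rho,\rho)$.

The homology of this complex does not depend on the almost complex structure. It is therefore unchanged by the fibre rescaling that replaces $(F',\rho)$ by $(sF',s\rho)$. For small $s$ and a suitable almost complex structure, Floer's theorem [F2] identifies the complex with the Morse complex in that window. Since $F'$ is close to $F$, up to a shift and the sign convention for $F$ we get
$$V(\bar x)\cong H_*(\{F\le\rho\},\{F\le-\rho\})\cong H_*(Y,\partial_-Y).$$
Here $Y$ is the component of $F^{-1}[-\rho,\rho]$ containing $o$, and $\partial_\pm Y=Y\cap F^{-1}(\pm\rho)$. There are three cases.

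* If $\partial_-Y=\emptyset$, the negative gradient flow moves $Y$ into a small ball about $o$. So $Y$ is contractible, and the homology lies in degree $0$.
* If $\partial_+Y=\emptyset$, then $Y$ is again contractible. The duality $H_j(Y,\partial_-Y)\cong H^{n-j}(Y,\partial_+Y)$ puts the homology in degree $n$.
* Otherwise, connectedness and the same duality give $H_0=H_n=0$. The homology then lies in degrees $1,\dots,n-1$. ∎

### 3.3 Proof of (2) and (3)

Let $V=\bigoplus V(\bar x)$. On each summand of $(CF,\partial_0)$, choose a contraction onto its homology. This gives level-preserving maps $i:V\to CF$, $p:CF\to V$ and $h:CF\to CF$ with
$$pi=1,\qquad ip=1+\partial_0h+h\partial_0,\qquad h^2=0,\quad hi=0,\quad ph=0.$$
The map $h\partial_1$ lowers levels by at least $\delta/2$, so it is nilpotent. Put
$$\mathsf i=\sum_{j\ge0}(h\partial_1)^ji,\qquad\mathsf p=\sum_{j\ge0}p(\partial_1h)^j,\qquad\mathsf h=\sum_{j\ge0}(h\partial_1)^jh.$$
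The homological perturbation lemma [Gu] gives $\mathsf{ip}=1+\partial\mathsf h+\mathsf h\partial$. We may therefore insert $\mathsf{ip}$ between all the factors in (2), and we obtain
$$(\mathsf p\mathsf Z_1\mathsf i)\cdots(\mathsf p\mathsf Z_k\mathsf i)\,\mathsf p\Phi\neq0\quad\text{in }V.$$

The maps $\mathsf i$ and $\mathsf p$ preserve degrees and do not raise levels. Each $\mathsf Z_j$ strictly lowers levels. Expanding the product over the summands of $V$, we find capped $H$-chords $\bar x_0,\dots,\bar x_k$ such that
$$V_{d_j}(\bar x_j)\ne0,\qquad E^-\le\mathcal A(\bar x_0)<\dots<\mathcal A(\bar x_k)\le E^+.$$

Put $c_j=\mathcal A(\bar x_j)$, so that $c_k-c_0\le\Delta<E$. By Lemma 3.2, the lowest degree in which $V(\bar x_j)$ is nonzero is $d_j-l_j$ for some $l_j\in\{0,\dots,m\}$.

Recapping changes the pair (action, lowest nonzero degree) by an element of $\Gamma$. So the class of $(c_j,d_j-l_j)$ modulo $\Gamma$ depends only on the underlying chord $x_j$. There are therefore at least $\nu_{\mathbf d}(E)$ distinct chords. This proves (2).

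For (3), take $k=\operatorname{cl}(L)$ and decrease $E$ so that $E\le r\sigma_*$. If indices $i<j$ give the same class, then
$$(c_j-c_i,\ d_j-d_i-l_j+l_i)\in\Gamma.$$
The second entry lies in $[1-m,n+m]$, so $c_j-c_i\ge\sigma_*$. Since $c_k-c_0<r\sigma_*$, no class contains more than $r$ indices. ∎

## 4. Fusion of intersection points

### 4.1 Fusion for functions

**Lemma 4.1** (Takens). *Let $F:\mathbb R^n\to\mathbb R$ be smooth. Suppose that $F$ vanishes on a compact segment $I$ containing all its critical points. If $U\supset I$ is an open ellipsoid, there is a smooth function $G$, equal to $F$ outside $U$, with exactly one critical point.*

*Proof.* Fix $o\in I$. Choose a smooth $\rho\ge0$ that vanishes exactly on $I$ and equals $1$ outside $U$. Consider the vector field $q-o$ on $\mathbb R^n\setminus\{o\}$ and the vector field $\rho(q)(q-o)$ on $\mathbb R^n\setminus I$. Each orbit of either field crosses $\partial U$ exactly once.

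Matching the two flows along $\partial U$ gives a diffeomorphism $\Theta:\mathbb R^n\setminus\{o\}\to\mathbb R^n\setminus I$. It is the identity outside $U$, and $\Theta(q)$ approaches $I$ as $q\to o$. Thus $g=F\circ\Theta$, with $g(o)=0$, is continuous. Away from $o$ it is smooth and has no critical point. It remains to smooth $g$ at $o$.

Let $\xi=\nabla g/|\nabla g|^2$ and $Z=g^{-1}(0)\setminus\{o\}$. Call a cutoff function $\chi$ *adapted* if $\xi\chi=0$ near $Z$. Since $\xi$ is transverse to $Z$, a cutoff that is constant near $o$ can be made adapted. In a thin neighbourhood of $Z$, interpolate to the function that has the same values on $Z$ and is constant along flow lines.

Take an adapted $\chi$ with values in $[0,1]$, supported in $U$ and equal to $1$ near $o$. By compactness, $\xi\chi=0$ on $\{|g|\le\varepsilon\}$ for some $\varepsilon>0$.

We claim there is a smooth $\kappa:\mathbb R\to\mathbb R$ such that:

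* $\kappa(0)=0$, $\kappa'>0$ away from $0$, and $\kappa(s)=s$ for $|s|\ge\varepsilon$;
* $\kappa\circ g$ is smooth, with all derivatives zero at $o$.

To see this, let $B_j=\{2^{-j-1}\le|q-o|\le2^{-j}\}$ and $\varepsilon_j=\max_{B_j}|g|$. Then $\varepsilon_j\to0$. By the chain rule, a sufficiently small bound on $\|\kappa\|_{C^j[-\varepsilon_j,\varepsilon_j]}$ implies $\|\kappa\circ g\|_{C^j(B_j)}\le1/j$.

Take $\kappa'$ to be a sum of small positive multiples of bump functions, compactly supported in $\mathbb R\setminus\{0\}$, whose positivity sets cover $\mathbb R\setminus\{0\}$. Each bump meets only finitely many intervals $[-\varepsilon_j,\varepsilon_j]$, so all the bounds can be met with $\kappa$ smooth. Modifying $\kappa$ away from $0$ proves the claim.

Put $G_0=\chi\,\kappa(g)+(1-\chi)g$. This function is smooth, and
$$\xi G_0=\chi\kappa'(g)+1-\chi\ge0,$$
with equality only at points of $Z\cap U$.

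Choose adapted functions $\chi_j\ge0$, compactly supported in $U\setminus\{o\}$, whose positivity sets cover $Z\cap U$. Each $g\,\xi\chi_j$ has compact support disjoint from $Z$. So there are $\delta_j>0$ with
$$\delta_j|g\,\xi\chi_j|\le2^{-j-1}\xi G_0,\qquad \delta_j\|\chi_jg\|_{C^j}\le2^{-j}\qquad(j\ge1).$$
Then $G=G_0+\sum\delta_j\chi_jg$ is smooth, equals $F$ outside $U$, and is critical at $o$. Away from $o$,
$$\xi G\ge\tfrac12\xi G_0+\sum\delta_j\chi_j>0.\qquad∎$$

### 4.2 Proof of Theorem D

Let $x,x'$ be transverse points of $L\cap L'$. A *bigon* from $x$ to $x'$ is a piecewise smooth map $u:[0,1]^2\to X$ with
$$u(0,\cdot)=x,\qquad u(1,\cdot)=x',\qquad u(\cdot,0)\subset L,\qquad u(\cdot,1)\subset L'.$$
It has an area and a Maslov–Viterbo index, both homotopy invariant. Attaching a disc along $L$ adds the area and Maslov index of the disc.

Suppose that $L'$ is the graph of $dF$ in a cotangent chart of $L$, with $\omega=dp\wedge dq$. The fibre segments over a path from $x$ to $x'$ then form a bigon with
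$$(\omega,\mu)=\big(F(x)-F(x'),\ \operatorname{ind}_Fx-\operatorname{ind}_Fx'\big).\tag{3}$$

Call a compactly supported Hamiltonian diffeomorphism $\psi$ a *move* if it fixes $L$ pointwise and is the identity near the intersection points other than the $x_j$.

It suffices to prove Theorem D for $(L,\psi L')$. Indeed, the hypotheses are preserved. If $K$ works for this pair, then $K\circ\psi$ works for $(L,L')$ and has the same norm. In particular, **the Hofer norms of the moves do not matter**.

We assume $r\ge2$. We will use moves to bring $L'$ into a model position.

**Step 1: the model.** Since $n\ge3$, we can homotope the given bigons so that their $L$-sides form one smooth embedded arc that misses the other intersection points. Take a chart $\mathbb R^n\subset L$ around this arc, containing no other intersection point. Use coordinates $(t,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ in which the arc is $I=[1,r]\times\{0\}$ and $x_j=(j,0,0)$.

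Choose smooth functions $s_1,\dots,s_{n-2}$ of $t$ such that each $s_i(j)$ is nonzero and exactly $l_j$ of these values are negative. Put
$$F(t,y,z)=y\prod_{j=1}^r(t-j)+\sum_is_i(t)z_i^2 .$$
The critical points of $F$ are exactly the $x_j$. They are nondegenerate, with value $0$ and index $l_j+1$.

By Lemma 4.1, there is a function $G$ with one critical point such that $S=\operatorname{supp}(G-F)$ is a compact subset of $(0,r+1)\times\mathbb R^{n-1}$. Let $b$ bound $|\partial_yF|$ and $|\partial_yG|$ on $S\cup([0,r+1]\times\{0\})$. Consider the rectangle
$$\Pi=\{(t,0,0;\ 0,\eta,0):0\le t\le r+1,\ |\eta|\le b\}\subset T^*\mathbb R^n .$$

Let $W$ be the part of a Weinstein neighbourhood of $L$ lying over our chart. After multiplying $F$, $G$ and $b$ by a small positive constant, we have $\Pi\subset W$.

Let $N\subset W$ be the part of the graph of $dF$ lying in $W$. Then $N\cap\Pi$ is the arc $\gamma_1(t)=dF(t,0,0)$, $0\le t\le r+1$. By (3), the model bigon between $L$ and $N$ over $[j,j+1]$ has area $0$ and index $l_j-l_{j+1}$. These are the same as for the given bigon.

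**Step 2: matching near the points and along the end arcs.** Near $x_j$, both $L'$ and $N$ are transverse to the zero section. They therefore have equations $q-x_j=\nabla g_0(p)$ and $q-x_j=\nabla g_1(p)$, where $g_0$ and $g_1$ vanish at $0$ together with their first derivatives. A cutoff of the Hamiltonian $(g_1-g_0)(p)$ generates a move after which $L'=N$ near $x_j$.

A compactly supported isotopy of $N\setminus L$ extends, by cutting off its cotangent lift, to a Hamiltonian isotopy supported away from $L$. Use this to stretch the matched pieces at $x_1$ and $x_r$ outward along $\gamma_1$. We may now assume that $L'=N$ also near the two end arcs $\gamma_1([0,1])$ and $\gamma_1([r,r+1])$.

All further moves will be supported away from $L$ and these end arcs.

**Step 3: moving an arc of $L'$ onto $\gamma_1$.** Homotope the $L'$-sides of the bigons so that, together with the end arcs, they form an embedded arc $\gamma_0:[0,r+1]\to L'$. We arrange that $\gamma_0$ meets $L$ only at the $x_j$, and that it agrees with $\gamma_1$ near $t=1,\dots,r$ and outside $[1,r]$.

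Glue each given bigon to its model bigon along their common $L$-side. This gives a homotopy $\gamma_s$ from $\gamma_0$ to $\gamma_1$. Over each $[j,j+1]$ it has two properties:

* Its total area is zero.
* The loop formed by $TL'$ along $\gamma_0$ and $TN$ along $\gamma_1$ has Maslov index zero, in a trivialization over the homotopy.

Make the homotopy smooth and stationary near $t=1,\dots,r$, outside $[1,r]$, and for $s$ near $0$ and $1$. Since $2+n<2n$ and $3<2n$, a generic perturbation makes every $\gamma_s$ an embedding that meets $L$ only at the $x_j$.

Let $A_j(s)$ be the area swept by $\gamma|_{[j,j+1]}$ up to time $s$. It vanishes for $s$ near $0$ and $1$. We now modify the isotopy so that $A_j\equiv0$.

Choose a short stationary subarc with parameters in $(j,j+1)$. Take a small Darboux chart about it that misses $L$ and all other portions of all the arcs. In this chart the subarc is $t\mapsto(t,0,\dots,0)\in\mathbb C^n$. Replace it by
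$$t\longmapsto\big(t,\ \vartheta(t)\,(u(s)\cos Mt+\sqrt{-1}\,v(s)\sin Mt),\ 0,\dots,0\big),$$
where $\vartheta$ is a bump function.

This adds $\kappa_Mu(s)v(s)$ to $A_j(s)$, where $|\kappa_M|=\frac M2\int\vartheta^2$. Choose $u$ small, zero near $s=0,1$, and equal to a constant $u_0>0$ on $\operatorname{supp}A_j$. Set $v=-A_j/(\kappa_Mu_0)$. For large $M$ the coil stays in the chart. The new arcs are embedded, the arcs at $s=0,1$ are unchanged, and now $A_j\equiv0$.

Along $\gamma_s$, prescribe the 1-jet of a function $K_s$ by
$$dK_s=-\omega(\partial_s\gamma_s,\cdot),\qquad K_s(\gamma_s(t))=-\int_0^t\omega(\partial_s\gamma_s,\partial_t\gamma_s)\,dt .$$
These two prescriptions are compatible. Because $A_j\equiv0$, the jet vanishes near $t=1,\dots,r$ and outside $[1,r]$. It therefore extends to a Hamiltonian supported away from $L$ and the end arcs. The resulting move takes $\gamma_0$ to $\gamma_1$.

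**Step 4: matching the germs along $\gamma_1$.** Both $L'$ and $N$ now contain $\gamma_1$. Their tangent spaces define two Lagrangian subbundles of the symplectic normal bundle $(\mathbb R\dot\gamma_1)^\omega/\mathbb R\dot\gamma_1$.

Over $[j,j+1]$, these subbundles agree near the ends and have relative Maslov index zero, by Step 3. The Maslov index identifies the fundamental group of the Lagrangian Grassmannian with $\mathbb Z$. So the subbundles are homotopic relative to neighbourhoods of the ends.

Lift this homotopy to matrices $B_s(t)\in\mathrm{Sp}(2n-2)$ that equal the identity for $s=0$ and for $t$ near the ends. Take Darboux coordinates $(t,\tau,\zeta)\in T^*\mathbb R\times\mathbb C^{n-1}$ along the arc. Let $Q_{s,t}(\zeta)$ be the quadratic Hamiltonians generating $s\mapsto B_s(t)$. Cutting them off gives a move that fixes the arc and makes $TL'=TN$ along it.

In a Weinstein chart of $N$, the germ of $L'$ along the arc is now the graph of $dg$, where $g$ and $dg$ vanish on the arc. The function $g$ vanishes identically near the $x_j$ and the end arcs. A cutoff of its pullback generates a move after which $L'=N$ near all of $\gamma_1$.

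**Step 5: clearing the rectangle.** The set $(L'\cap\Pi)\setminus\gamma_1$ is compact, because $L'=N$ near $\gamma_1$. It is disjoint from $L$.

Choose finitely many Hamiltonians supported away from $L\cup\gamma_1$ whose vector fields span $TX$ near this compact set. Since $\dim L'+\dim\Pi<2n$, Sard's theorem gives a small move, generated by these Hamiltonians, that makes the set empty. There is then an open set $O$ with
$$\Pi\subset O\subset W,\qquad L'\cap O=N\cap O .$$

**Step 6: fusion at small cost.** For $\lambda>0$ put
$$G_\lambda(t,y,z)=\lambda^2G(t,\lambda^{-2}y,\lambda^{-1}z).$$
The same rescaling leaves $F$ unchanged. So $G_\lambda$ has exactly one critical point, and $G_\lambda-F$ is $O(\lambda^2)$ with support
$$S_\lambda=\{(t,\lambda^2y,\lambda z):(t,y,z)\in S\}.$$
Moreover,
$$dG_\lambda(t,\lambda^2y,\lambda z)=(\lambda^2\partial_tG,\ \partial_yG,\ \lambda\,\partial_zG)(t,y,z),$$
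and likewise for $F$. Hence the fibre segments from $dF$ to $dG_\lambda$ over $S_\lambda$ lie within distance $O(\lambda)$ of $\Pi$.

Fix a cutoff $\chi$ supported in $O$ and equal to $1$ near $\Pi$. With $\pi$ the cotangent projection, put
$$K=\chi\cdot(F-G_\lambda)\circ\pi .$$
For small $\lambda$, its flow moves the points of $L'\cap O$ over $S_\lambda$ along those segments, and it fixes all other points of $L'$.

So the intersection of $\phi_K^1L'$ with our chart of $L$ is the critical set of $G_\lambda$, which is one point. The other intersection points are unchanged, and $K$ vanishes near them. Finally, $\|K\|=O(\lambda^2)$. ∎

## 5. Optimality

**Proposition 5.1.** *Let $L$ be embedded and $n\ge3$. Let $c_0<\dots<c_n$ be real, and let $l_0,\dots,l_n\in\{0,\dots,n-2\}$. Let $f$ be a Morse function on $L$ that takes the value $c_d$ at every critical point of index $d$. Assume that the graphs of $s\,df$, $0\le s\le1$, lie in a Weinstein neighbourhood of $L$.*

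*Then for every $\varepsilon>0$ there is $H$ with $\|H\|<c_n-c_0+\varepsilon$ such that $\#(L\cap\phi_H^1L)$ is at most the number of classes of the pairs $(c_d,d-l_d)$ modulo $\Gamma$.*

*Proof.* A cutoff of $-(f-c_0)\circ\pi$ has norm $c_n-c_0$ and moves $L$ to the graph $L'$ of $df$. Group the points of $L\cap L'$ according to the class of $(c_d,d-l_d)$, where $d$ is the Morse index.

Take two points of one group, with indices $d$ and $d'$. By (3), they are joined by a bigon with invariants $(c_d-c_{d'},d-d')$. Attach a disc with invariants
$$(c_{d'},d'-l_{d'})-(c_d,d-l_d)\in\Gamma.$$
The result is a bigon with invariants $(0,l_d-l_{d'})$. So Theorem D fuses the group to one point at arbitrarily small cost.

The fusing Hamiltonian vanishes near the points of the other groups. Their bigons, extended by the traces of their $L'$-sides, therefore keep their areas and indices. We can thus treat the groups one after another and concatenate the isotopies. ∎

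### Proof of Theorem B

For the standard complex structure there are no nonconstant spheres, and each component of a holomorphic disc on $T(a)$ has area in $a_i\mathbb Z_{\ge0}$. Hence $\hbar\ge\min a_i$. Since $(0,1,\dots,n)$ is a cup sequence, Theorem A gives the lower bound.

For the upper bound, take $c_d$ and $l_d$ realizing $\nu_{(0,\dots,n)}(E)$. Action-angle coordinates identify $(\mathbb C^*)^n$ with
$$\{p_i>-a_i\text{ for all }i\}\subset T^*(\mathbb R/\mathbb Z)^n,$$
and identify $T(a)$ with the zero section.

Choose $\varepsilon>0$ with $(1+\varepsilon)(c_n-c_0)<\min a_i$. Choose a Morse function $\beta:\mathbb R/\mathbb Z\to[0,1]$ with exactly two critical points, of values $0$ and $1$, and with $\beta'>-(1+\varepsilon)$. Such a function rises quickly and descends over almost the whole circle. Put
$$f(\theta)=\sum_{A\subset\{1,\dots,n\}}c_{|A|}\prod_{i\in A}\beta(\theta_i)\prod_{i\notin A}(1-\beta(\theta_i)).$$

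Then $\partial_if=\beta'(\theta_i)D_i$, where $D_i$ is a convex combination of the positive numbers $c_{d+1}-c_d$. So the critical points of $f$ are the points where every $\theta_i$ is critical for $\beta$. At such a point the Hessian is diagonal, with entries $\beta''(\theta_i)D_i$. Thus $f$ is Morse and takes the value $c_d$ at points of index $d$. Also $\partial_if>-a_i$. Proposition 5.1 now gives the upper bound.

It remains to identify the threshold. The basic discs have Maslov index $2$, so $\sigma_*\le\min a_i\le\hbar$. By Theorem A, there is no violation with $\|H\|<\sigma_*$. If $\sigma_*=\min a_i$, displacement gives violations with norm arbitrarily close to $\sigma_*$.

Otherwise let $\sigma_*<E\le\min a_i$. Choose $(A,\mu)\in\Gamma$ with $0<A<E$ and $3-n\le\mu\le2n-2$. For $d=1$ or $d=n$ we have $|\mu-d|\le n-2$, so we can choose $l_0-l_d=\mu-d$. Choose an increasing sequence with $c_0=0$, $c_d=A$ and $c_n<E$. The indices $0$ and $d$ then give the same class. Hence $\nu_{(0,\dots,n)}(E)\le n$, and the cup-length estimate fails for some $H$ with $\|H\|<E$. ∎

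### The example

For $T(1,1,\sqrt2)$, the least positive areas in Maslov indices $0,2,4$ are $\sqrt2-1$, $\tau=3-2\sqrt2$ and $2\tau$. So $\sigma_*=\tau$.

For $E>\tau$, the choice $c=(0,\varepsilon,\tau,\tau+\varepsilon)$ with all $l_d=0$ gives two classes.

A single class requires all $d-l_d$ to have the same parity. The sequence $(d-l_d)$ must then be $(0,0,2,2)$ or $(-1,1,1,3)$. The least possible values of $c_3-c_0$ are $1$ and $5-3\sqrt2$, respectively. This gives the table in §1.3.

### Proof of Theorem C

(1) The areas of discs of a fixed Maslov index form a coset of $\Gamma_0$ or the empty set. Only finitely many indices enter the definition of $\sigma_*$, so $\sigma_*>0$. Since $\hbar>0$, Theorem A applies.

(2) Take a small positive multiple $\delta f_0$ of a self-indexing Morse function on $L$. By composing it with diffeomorphisms of $\mathbb R$ that are $C^1$-close to the identity, we can apply Proposition 5.1 to any values $c_d$ sufficiently close to $\delta d$.

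By density, we may choose all $c_d\in\Gamma_0$. Put $l_d=d$ for $d\le n-2$, and put $l_{n-1}=0$ and $l_n=1$. Then $d-l_d\in\{0,n-1\}$, so there are at most two classes.

If $1\le N_L\le n-1$, let $l_d\in\{0,\dots,N_L-1\}$ instead be the residue of $d$ modulo $N_L$. The numbers $c$ with $(c,d-l_d)\in\Gamma$ form a coset of $\Gamma_0$, which is dense. Choosing $c_d$ in this coset gives a single class, and hence at most one intersection point. For small $\delta$, the intersection is nonempty by Theorem A.

In both cases $\|H\|$ can be made arbitrarily small by taking $\delta$ small. ∎
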